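\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{MT}{Main Theorem}
\numberwithin{equation}{section}

\def\CC{{\mathbf C}}
\def\RR{{\mathbf R}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\PP{{\mathbf P}}
\def\HH{{\mathbf H}}
\def\cO{{\mathcal O}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cQ{{\mathcal Q}}
\def\cZ{{\mathcal Z}}
\def\go{{\mathfrak o}}
\def\gp{{\mathfrak p}}
\def\gc{{\mathfrak c}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{Macdonald's integral over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of the Macdonald--Mehta formula over non-archimedean
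local fields, for every finite Coxeter group of order prime to the residue
characteristic, together with a mass formula. Both follow from an identity
between $p$-adic integrals over the twisted forms of a Coxeter arrangement
and Hilbert series of logarithmic forms on the complex arrangement.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

We fix a non-archimedean local field $F$ with ring of integers $\go$,
maximal ideal $\gp=\pi\go$, and residue field $k$ of cardinality $q$ and odd
characteristic $p$. The valuation, with $\val\pi=1$, and the absolute value
$|x|=q^{-\val x}$ are extended to an algebraic closure. We also fix an
additive character $\psi$ which is trivial on $\go$ but not on $\gp^{-1}$.

Let $G$ be a finite reflection group in $\RR^n$, with degrees
$d_1,\dots,d_n$ and with an invariant positive definite quadratic form $Q$.
Let $\Delta=\prod_H\ell_H^2$, where the $\ell_H$ are equations of the $N$
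reflection hyperplanes. The formula conjectured by Macdonald \cite{M} and
proved by Opdam \cite{O1,O2} (see \cite{Et} for a uniform proof) can be put
in the form
\begin{equation}\label{real}
\int_{\RR^n/G}\Delta(y)^{s-\frac12}\,\Gamma(s)^n\,e^{-Q(y)}\,dy
=C\kappa^s\prod_{i=1}^n\Gamma(d_is).
\end{equation}
Here the coordinates $y_i$ are the basic invariants, and the constants $C$
and $\kappa$ account for the normalizations. Denef and Loeser \cite{DL}
proved the analogue of \eqref{real} over finite fields. Our aim is to prove
an analogue over $F$.

Consider a free $\go$-module $V$ of rank $n\ge1$, a quadratic form $Q$ on
$V$ which is nondegenerate modulo $\gp$, and a finite group $G$ of
isometries generated by reflections. Assume that $p$ does not divide $|G|$.
By \cite[Proposition 1.6]{DL}, the representation $V\otimes k$ lifts to a
real reflection representation $V_\RR$, which we fix. The quotient
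$\gc=V/G$ is an affine space over $\go$ with coordinates $y_i$ of degrees
$d_i$. We give $\gc(\go)$ volume $1$, and we define $\Delta$ using
equations $\ell_H$ which are nonzero modulo $\gp$.

The fibre of $V\to\gc$ over a point $y\in\gc(F)$ with $\Delta(y)\ne0$ is a
$G$-torsor, so it defines an Artin representation $\rho_y$ of the Galois
group of $F$ on $V_\RR$. For a real Artin representation $\rho$ with
conductor exponent $a(\rho)$, put
$$
\Gamma_F(s,\rho)=q^{a(\rho)(s-\frac12)}\,\frac{L(s,\rho)}{L(1-s,\rho)}.
$$
In terms of Deligne--Langlands factors this is
$\gamma(\frac12,\rho,\psi)/\gamma(s,\rho,\psi)$. For the trivial character
it is the Gamma function $\Gamma_F(s)=(1-q^{s-1})/(1-q^{-s})$ of Tate and
Gelfand--Graev. For $\operatorname{Re}s>0$ we consider the measure
$$
d\omega_s(y)=|\Delta(y)|^{s-\frac12}\,\Gamma_F(s,\rho_y)\,dy
$$
on $\gc(F)$. An integral over $\gc(F)$ means the limit, as $r\to-\infty$,
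of the integrals over the balls $\{\val y_i>rd_i\text{ for all }i\}$.

\begin{MT}
Assume that $p$ does not divide $|G|$ and that $V^G=0$.
\begin{enumerate}
\item For every $b\in F^\times$,
$$
\int_{\gc(F)}\psi(bQ(y))\,d\omega_s(y)
=\gamma(bQ)\,|b|^{-Ns-\frac n2}\prod_{i=1}^n\Gamma_F(d_is),
$$
where $\gamma(bQ)$ is the Weil index, which equals $1$ if $b$ is a unit.
\item The total mass of the integral points is
$$
\omega_s(\gc(\go))=\prod_{i=1}^n\frac{1-q^{-1-(d_i-2)s}}{1-q^{-d_is}}.
$$
\item The integrals $\int\Phi\,d\omega_s$, for $\Phi$ locally constant with
compact support, are rational in $q^{-s}$. They generate the same
fractional ideal of $\CC[q^{s},q^{-s}]$ as $\prod_i(1-q^{-d_is})^{-1}$.
\end{enumerate}
\end{MT}

Part (1) is \eqref{real}, with $\Gamma(s)^n$ replaced by the Gamma factor of
$\rho_y$. Each integral above is a weighted sum, over the twisted forms
$V_\rho$ of $V$, of Igusa integrals of $|\Delta|^s$ on $V_\rho$. Already for
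the untwisted form the Igusa integral is a complicated sum over flags of
flats, see \cite{MV}. For irreducible $G$ with Coxeter number $h$ it has a
pole at $s=-1/h$. By (3), all such poles cancel in the sum.

For the symmetric group, the weight $\Gamma_F(s,\rho_y)$ was found by Fu and
Zhu \cite{FZ}. They evaluate Selberg's integral over all local fields of
characteristic zero and for all quasi-characters. Their proof uses the
resultant method of Anderson \cite{A}, which had led to the evaluation of
Selberg sums over finite fields \cite{A,Ev}. That method is tied to spaces
of polynomials in one variable, and we know of no earlier formula over $F$
for general Coxeter groups. We treat all of them, including $E_8$ and $H_4$,
but only for the unramified quasi-characters $|\cdot|^s$; see 4.5. Mass
formulas for Weyl groups with other weights are studied in \cite{K}.

The proof uses neither \eqref{real} nor the classification. Its main step is
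Theorem \ref{rec}, which computes the mass of every ball. The answer is a
Hilbert series of logarithmic forms on the \emph{complex} arrangement,
twisted by $\Delta^r$ as in Koncki and Weber \cite{KW}. Thus the radius $r$
becomes an exponent of $\Delta$, while the exponent $s$ becomes the variable
$q^{-s}$ of the Hilbert series. By induction and M\"obius inversion, the
jumps of the two sides at a given $r$ differ by a monomial. We show that
this monomial vanishes by setting $s=\frac12$. There the $p$-adic side is a
volume, and the complex side is computed by a one-dimensional cohomology
group, the same one that underlies \cite{DL}.

Section 1 deals with the $p$-adic integrals and section 2 with the Hilbert
series. We compare them in section 3 and deduce the Main Theorem in section
4. From now on we write $t=q^{-s}$.

\section{Integrals over twisted Coxeter arrangements}

\subsection{}
The induction requires a slightly more general setting. Fix an embedding
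$\bar k^\times\subset\CC^\times$. An \emph{extended arrangement} consists of
a finite group $\tilde G$ of order prime to $p$, a normal subgroup $G$, and
orthogonal actions of $\tilde G$ on a module $(V,Q)$ as above and on a
Euclidean space $(V_\RR,Q)$. We require that $G$ act faithfully on $V_\RR$
as a reflection group, and that the character of $V_\RR$ be the Brauer
character of $V\otimes k$. We call $G$ \emph{essential} if $G\neq1$ and
$V^G=0$. The Main Theorem concerns the case $\tilde G=G$.

Let $P$ be a subgroup of $G$. Averaging over $P$ shows that $V^P$ is an
orthogonal direct summand of $V$ of rank $\dim V_\RR^P$, and that
$(V\otimes M)^P=V^P\otimes M$ for every $\go$-module $M$. Hence the
stabilizer in $G$ of an element of $V\otimes M$ is \emph{parabolic}, that
is, it is the stabilizer of a point of $V_\RR$. An element with trivial
stabilizer is called \emph{regular}. A parabolic subgroup $P$, with its
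normalizer in $\tilde G$, forms an extended arrangement on the same $V$. We
write $N_P$ and $\Delta_P$ for its number of reflections and its
discriminant. On $V_\RR$ we take the $\ell_H$ of length one, so that
$\Delta_P$ is invariant under the normalizer.

Chevalley's theorem over $k$ and averaging show that $\go[V]^G$ is a
polynomial ring, with homogeneous generators spanning a $\tilde G$-stable
module. So $\gc=\bigoplus_d\gc_d$ is a graded representation of
$\tilde G/G$, with the same Brauer character as its real counterpart. The
Jacobian of the quotient map $x\mapsto[x]$ is a unit times $\prod\ell_H$.

\subsection{Twists}
Let $F^{\rm t}$ be the maximal tame extension of $F$. Its Galois group $\cG$
is topologically generated by a Frobenius element $\Fr$ and the inertia
element $\iota$ with $\iota(\pi^r)=e^{2\pi ir}\pi^r$ for $r\in\ZZ_{(p)}$. A
\emph{twist} is a continuous homomorphism $\rho:\cG\to\tilde G$. We identify
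it with the pair $(w,f)=(\rho(\iota),\rho(\Fr))$, which is subject only to
$fwf^{-1}=w^q$.

For an $\go$-lattice $M$ on which the image of $\rho$ acts, let $M_\rho$ be
the space of invariants of $\cG$ in $M\otimes F^{\rm t}$. It is an $F$-form
of $M\otimes F^{\rm t}$. We equip it with the measure
$|dx_1\wedge dx_2\wedge\cdots|$ and the valuation $\min\val x_i$, where the
$x_i$ are coordinates on $M$. For $r\in\QQ$ this defines lattices
$M_{\rho,>r}\subset M_{\rho,\ge r}$ with quotient $\gr_rM_\rho$. Let
$m_r(M)$ be the multiplicity of the eigenvalue $e^{-2\pi ir}$ of $w$ on $M$.
Over the maximal unramified extension, $M_\rho$ has a basis of vectors
$\pi^uv$, where $v$ runs through an eigenbasis of $w$ and
$wv=e^{-2\pi iu}v$. Hence
\begin{equation}\label{volume}
\dim_k\gr_rM_\rho=m_r(M),\qquad
\vol M_{\rho,>r}=q^{-\sum_{r<u\le r+1}u\,m_u(M)}.
\end{equation}
If $M$ has real character, then
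$\vol M_{\rho,>0}=q^{-(\operatorname{rk}M+m_0(M))/2}$.

We regard a twist as an Artin representation on $V_\RR$. Put $X=V_\CC^w$ and
$m=\dim X$. Since $a(\rho)=n-m$ and
$(-1)^m\det(f|X)=(-1)^{\dim V_\RR^\rho}$, we have
\begin{equation}\label{gamma}
\begin{split}
\Gamma_F(s,\rho)
&=(q^{1/2}t)^{m-n}\,\frac{\det(1-q^{-1}t^{-1}f|X)}{\det(1-tf|X)}\\
&=(-1)^{\dim V_\RR^\rho}\,q^{-\frac{n+m}2}\,t^{-n}\,
\frac{\det(1-qtf|X)}{\det(1-tf|X)}.
\end{split}
\end{equation}

Fix a twist $\rho_0$. \emph{Sums over $\rho$ will run over the twists
congruent to $\rho_0$ modulo $G$.} A point of $\gc_{\rho_0}$ with
$\Delta\ne0$ has $|G|$ preimages, and each of them lies in exactly one such
$V_\rho$. Therefore
\begin{equation}\label{change}
\int_{\gc_{\rho_0}}\Phi(y)\,|\Delta(y)|^{-\frac12}\,dy
=\frac1{|G|}\sum_\rho\int_{V_\rho}\Phi([x])\,dx.
\end{equation}

\subsection{}
Let $L_\rho$ be the lattice of parabolic subgroups of $G$ normalized by the
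image of $\rho$. For $P\in L_\rho$ and $r\in\QQ$ we set
$$
z_P(\rho,r)=\Gamma_F(s,\rho)\int_{V_{\rho,>r}}|\Delta_P(x)|^s\,dx,
\qquad
\cZ(r)=\frac1{|G|}\sum_\rho z_G(\rho,r).
$$
The integral converges and is holomorphic for $0<|t|<1+\epsilon$, for some
$\epsilon>0$, by H\"older's inequality applied to the linear forms $\ell_H$.
All functions of $r$ that we meet are right continuous step functions, and
the argument $r^-$ will denote the left limit.

The following decomposition into balls is close to the root valuation
stratification of \cite{GKM}.

\begin{lem}\label{slice}
Let $\Phi$ be a function with bounded support on $\bigcup_\rho V_\rho$ whose
restriction to each $V_\rho$ is invariant under translation by
$V_{\rho,>r}$. Then
$$
\Gamma_F(s,\rho)\int_{V_\rho}\Phi\,|\Delta|^s\,dx
=\sum_{P\in L_\rho}\lambda(P,\rho)\,z_P(\rho,r),\qquad
\lambda(P,\rho)=\sum_x\Phi(x)\Bigl|\frac{\Delta}{\Delta_P}(x)\Bigr|^s,
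$$
where $x$ runs over the classes in $(V^P)_\rho/(V^P)_{\rho,>r}$ with
stabilizer exactly $P$. In particular $\lambda(P,\rho)$ depends on $\rho$
only modulo $P$.
\end{lem}

\begin{proof}
View a class in $V_\rho/V_{\rho,>r}$ as an element of
$V\otimes(F^{\rm t}/F^{\rm t}_{>r})$. Its stabilizer $P$ lies in $L_\rho$,
and by averaging it has a representative $x\in(V^P)_\rho$. If the reflection
in $H$ is not in $P$, then $\val\ell_H(x)\le r$, so $|\ell_H|$ is constant
on $x+V_{\rho,>r}$. Finally $\Delta_P$ is invariant under translation by
$x$.
\end{proof}

\subsection{}
Since $G$ acts simply transitively on the chambers of $V_\RR$, we may and do
choose $\rho_0=(\sigma,\varphi)$ so that it preserves a chamber. Let $S$ be
the corresponding set of simple reflections and let $m=\dim V_\RR^\sigma$.
If $G$ is essential, then $m=|S/\sigma|\geq1$. For a $\sigma$-stable subset
$I\subset S$, let $G_I$ be the subgroup it generates, let $\gc_I=V/G_I$, and
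put
$$
a_I(r)=\sum_dm_{rd}(\gc_{I,d}),\qquad
\beta(r)=\sum_I(-1)^{m-|I/\sigma|}\,a_I(r).
$$
Here the multiplicities refer to $\sigma$, and $I$ runs over the
$\sigma$-stable subsets.

We speak of the \emph{split case} when $\varphi=1$ and
$q\equiv1\bmod|\tilde G|$. We reach it, without changing $\sigma$, over
infinitely many unramified extensions of $F$. We say that a quantity defined
in the split case has \emph{linear term} $\beta$ if it is given by a finite
sum $\sum c_jq^{e_j}$, with $e_j\in\QQ$, which is the same for all these
extensions and which has value $0$ and derivative $\beta$ at $q=1$.

\begin{prop}\label{padic}
Let $G$ be essential.
\begin{enumerate}
\item At $t=q^{-1/2}$ we have $\cZ(r)=q^{-\nu(r)}$, where the function $\nu$
depends only on $(V_\RR,G,\sigma)$, and $\nu(0)=(n+m)/2$.
\item If $2Nr\in\ZZ$, the coefficient of $t^{2Nr-n}$ in the expansion of
$\cZ(r^-)$ at $t=0$ has linear term $\beta(r)$.
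\end{enumerate}
\end{prop}

\begin{proof}
The basic invariants have no common zero on $V(\bar k)\setminus0$. So
$\val x>r$ if and only if the component of $[x]$ in $\gc_d$ has valuation
$>rd$ for all $d$. As $\Gamma_F(\frac12,\rho)=1$, formula \eqref{change}
shows that the value in (1) is $\prod_d\vol(\gc_d)_{\rho_0,>rd}$, which is
given by \eqref{volume}. Moreover $m_0(\gc)=m$, because the real quotient
map is \'etale at a regular point fixed by $\sigma$. This proves (1).

On $V_{\rho,\ge r}$ we have $\val\Delta(x)\ge2Nr$, with equality exactly
when the image of $x$ in $\gr_rV_\rho$ is regular. If $\mu_\rho$ denotes the
M\"obius function of $L_\rho$, the number of regular elements of
$\gr_rV_\rho$ is
$$
R_\rho(q)=\sum_{P\in L_\rho}\mu_\rho(1,P)\,q^{m_r(V^P)}.
$$
In the split case the set of twists does not depend on $q$. By
\eqref{gamma}, the coefficient in (2) is
$|G|^{-1}\sum_\rho(-1)^{\dim V_\RR^\rho}q^{e(\rho)}R_\rho(q)$, with
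exponents $e(\rho)$ independent of $q$. Since $R_\rho(1)=0$, these exponents
do not affect the linear term. It is therefore enough to show that
\begin{equation}\label{count}
\frac1{|G|}\sum_\rho(-1)^{\dim V_\RR^\rho}R_\rho(q)
=\sum_I(-1)^{m-|I/\sigma|}q^{a_I(r)}.
\end{equation}

Both sides vanish unless $r\in\ZZ_{(p)}$. In that case let $\tau\in\cG$ act
on $V(\bar k)$ by
$\tau*x=\rho_0(\tau)\,(\tau(\pi^r)/\pi^r)\,\tau(x)$. The set $C_I$ of fixed
points of $\cG$ in $V(\bar k)/G_I$ is
$\bigoplus_d\gr_{rd}(\gc_{I,d})_{\rho_0}$, and has $q^{a_I(r)}$ elements. We
compute the right side of \eqref{count} fibre by fibre over $C_S$.

Let $x\in V(\bar k)$ lie over $y\in C_S$, let $P$ be its stabilizer, and let
$D\subset V_\RR$ be a closed chamber of $P$. For each $\tau$ there is a
unique $g_\tau\in G$ such that $g_\tau(\tau*x)=x$ and
$\rho(\tau):=g_\tau\rho_0(\tau)$ preserves $D$. This $\rho$ is a twist. The
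points of $V(\bar k)/G_I$ over $y$ correspond to $P\backslash G/G_I$, hence
to the faces of type $I$ of the Coxeter fan of $G$ which lie in $D$. Under
this correspondence $\cG$ acts through $\rho$. So the points of
$\coprod_IC_I$ over $y$ correspond to the $\rho$-stable faces in $D$. The
fixed parts of these faces are open cells of dimension $m-|I/\sigma|$ which
partition $D^\rho$. Thus $y$ contributes the compactly supported Euler
characteristic of the closed convex cone $D^\rho$. If $P\ne1$ this is $0$,
because $D^\rho$ contains an interior point of $D$ and so is not a linear
subspace. If $P=1$ it is $(-1)^{\dim V_\RR^\rho}$, and $\rho$ is the unique
twist with $\pi^rx\in\gr_rV_\rho$. This gives \eqref{count}.
\end{proof}

\section{Hilbert series of logarithmic forms}

\subsection{}
Let $X$ be a complex vector space with an automorphism $f$ of finite order,
and let $\delta$ be an $f$-invariant homogeneous polynomial. Let
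$U\subset X$ be a smooth locally closed subvariety, stable under $f$ and
$\CC^\times$, on which $\delta$ has no zero. Choose an equivariant proper
map $Y\to X$, where $Y$ is smooth and contains $U$ as the complement of a
simple normal crossing divisor $E$. For $r\in\QQ$ put
$$
K(U,\delta^r)=\sum_{i,j,l}(-1)^l(-q)^j\,t^i\,\Tr\Bigl(f,\,
H^l\bigl(Y,\Omega^j_Y(\log E)(-E-\lfloor r\operatorname{div}\delta\rfloor)
\bigr)_i\Bigr).
$$
The index $i$ refers to the grading in which linear forms have degree $1$.
This is the character of the twisted motivic Chern class of Koncki and
Weber. It is independent of $Y$, by \cite[\S\S2 and 4]{KW}, applied to the
group $\langle f\rangle\times\CC^\times$. We have
\begin{equation}\label{linear}
K(X,1)=\frac{\det(1-qtf|X)}{\det(1-tf|X)},
\end{equation}
and $K(X'\times U,\delta^r)=K(X',1)K(U,\delta^r)$ for a further vector space
$X'$.

The series $K$ is additive in $U$. Indeed, let $U'\subset U$ be smooth,
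closed and stable. Choose $Y$ so that the closure $Y'$ of $U'$ is smooth and
transversal to $E$. Then $Y'$ serves for $U'$, and the blow-up of $Y$ along
$Y'$ serves for $U\setminus U'$. The formation of
$\lfloor r\operatorname{div}\delta\rfloor$ commutes with pull-back to both.
So the claim follows from the projection formula and the additivity of the
untwisted equivariant class \cite{BSY,AMSS}. Components of $U$ which are not
stable under $f$ contribute zero.

Suppose now that $X\neq0$ and that $U=X^\circ$ is the complement of an
$f$-stable central arrangement whose hyperplanes intersect in $0$. Let
$\bar Y$ be obtained from $\PP(X)$ by blowing up all nonzero proper flats
$Z$, by increasing dimension. Its boundary $E$ has one component $E_Z$ for
each such flat, and two components meet only if the flats are comparable.
Let $D$ be the divisor of $\delta$ on $\bar Y$, and put
$$
\Lambda=\sum_j(-q)^j\,[\Omega^j_{\bar Y}(\log E)(-E)].
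$$
Write $\chi_f$ for the alternating trace of $f$ on the cohomology of
$\bar Y$. We may take for $Y$ the total space of $\cO(-1)$ over $\bar Y$.
Its sheaf of logarithmic $1$-forms is the pull-back of an extension of $\cO$
by $\Omega^1_{\bar Y}(\log E)$. Hence
\begin{equation}\label{cone}
K(X^\circ,\delta^r)=(1-q)\sum_{i>r\deg\delta}t^i\,
\chi_f\bigl(\Lambda\otimes\cO(-\lfloor rD\rfloor)(i)\bigr).
\end{equation}

We say that a rational function of $t$ is \emph{of type $e$} if its poles in
$\CC^\times$ are roots of unity and it is $O(|t|^e)$ both at $0$ and at
$\infty$. If such a function has no pole on the unit circle, it is a
constant times $t^e$, and it is zero unless $e\in\ZZ$. The coefficient $c_i$
of $t^i$ in \eqref{cone} is a quasi-polynomial in $i\in\ZZ$, so
$\sum_{i>e}c_it^i=-\sum_{i\le e}c_it^i$ as rational functions. It follows
that \eqref{cone} and its left limit in $r$ are both of type $r\deg\delta$.

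\subsection{}
We return to an extended arrangement. For a twist $\rho=(w,f)$, with
$X=V_\CC^w$, and for $P\in L_\rho$, we define
$$
h_P(\rho,r)=(-1)^{\dim V_\RR^\rho}\,q^{-\frac{n+\dim X}2}\,t^{-n}\,
\vol(V_{\rho,>r})\;K\bigl(X\setminus\{\Delta_P=0\},\Delta_P^r\bigr),
$$
and $\cH(r)=|G|^{-1}\sum_\rho h_G(\rho,r)$. By \eqref{gamma} and
\eqref{linear} we have $h_1=z_1$. For the same reason, $h_P$ and $z_P$ are
obtained from their analogues on $(V^P)^\perp$ by multiplication by the same
factor $\Gamma_F(s,\rho|V_\RR^P)\vol(V^P)_{\rho,>r}$, which depends on
$\rho$ only modulo $P$. By 2.1,
\begin{equation}\label{type}
h_P(\rho,r)\text{ and }h_P(\rho,r^-)\text{ are of type }2N_Pr-n.
\end{equation}

For the rest of this section, $X=V_\CC^\sigma$,
$X^\circ=X\setminus\{\Delta=0\}$, and $A$ is the centralizer of $\sigma$ in
$G$. By \cite[\S1]{St}, $A$ acts on $X$ as a real reflection group whose set
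of regular points is $X^\circ$. Its simple reflections are the longest
elements $s_o$ of the groups $G_o$, for $o\in S/\sigma$. The length function
$\ell$ of $G$ is additive along reduced expressions in the $s_o$.

If $h_G(\rho,r)\ne0$, then $w$ fixes a regular point of $V_\RR$. So $w$
preserves a chamber and is $G$-conjugate to $\sigma$. The twists with
$w=\sigma$ are the $(\sigma,f)$ with $f\in A\varphi$. Hence
\begin{equation}\label{Hsum}
\cH(r)=(-1)^mq^{-\frac{n+m}2}t^{-n}\vol(V_{\rho_0,>r})\,
\frac1{|A|}\sum_{f\in A\varphi}\det(f|X)\,K(X^\circ,\Delta^r).
\end{equation}

\begin{lem}\label{zero}
We have
$\cH(0)=q^{-\frac{n+m}2}|A|^{-1}\sum_{f\in A\varphi}\Gamma_F(s,(\sigma,f))$.
\end{lem}

\begin{proof}
A stratum of the arrangement in $X$ other than $X^\circ$ is fixed pointwise
by a reflection $g\in A$. If $f$ preserves it, then $f$ and $gf$ act on it
in the same way and have opposite determinants on $X$. By additivity we may
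therefore replace $K(X^\circ,1)$ by $K(X,1)$ in \eqref{Hsum}.
\end{proof}

\subsection{}
The next two results are the counterparts of Proposition \ref{padic}. The
first is a Hodge-theoretic form of the rank one property
\cite[2.1.2 and 4.3.2]{DL}.

\begin{prop}\label{rankone}
Let $G$ be essential. At $t=q^{-1/2}$ we have $\cH(r)=q^{-\nu'(r)}$, where
the function $\nu'$ depends only on $(V_\RR,G,\sigma)$, and
$\nu'(0)=(n+m)/2$.
\end{prop}

\begin{proof}
Let $\cQ\subset\bar Y$ be the divisor of $Q$. It is smooth and transversal
to $E$, because $Q$ is nondegenerate on every flat. Put
$\Lambda'=\sum_j(-q)^j[\Omega^j_{\bar Y}(\log(E+\cQ))(-E)]$. The residue
sequence along $\cQ$ gives
$(1-q)\Lambda=(1-q[\cO(-2)])\Lambda'$. So at $qt^2=1$ the series
\eqref{cone} telescopes. With $e=2Nr$, we get
$$
K(X^\circ,\Delta^r)=-\sum_{e-2<i\le e}q^{-i/2}\,
\chi_f\bigl(\Lambda'\otimes\cO(-\lfloor rD\rfloor)(i)\bigr).
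$$

For each of these two values of $i$, let
$M_i=\cO(-E-\lfloor rD\rfloor)(i)$. It has a logarithmic connection whose
horizontal sections are the branches of $\Delta^rQ^{(i-e)/2}$. These span a
local system $L_i$ on $\bar Y\setminus(E\cup\cQ)$. The residues are
rational, and lie in $(0,1]$ along $E$ and in $[0,1)$ along $\cQ$. Hence the
logarithmic de Rham complex of $M_i$ computes the cohomology of $L_i$,
extended by zero across $E$ and by derived direct image across $\cQ$. Its
Hodge spectral sequence degenerates at $E_1$, by \cite[Theorem 3.2]{EV}.

This cohomology is that of a constructible sheaf on the affine variety
$\PP(X)\setminus\{Q=0\}$, so it vanishes in degrees $>m-1$. The two
extensions commute, by transversality. So the Poincar\'e dual is the
cohomology of a constructible sheaf on the affine variety $\PP(X^\circ)$,
and our cohomology also vanishes in degrees $<m-1$. Let $\HH_i^j$ be the
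$j$-th Hodge graded piece in degree $m-1$. We obtain
\begin{equation}\label{hodge}
K(X^\circ,\Delta^r)=(-1)^m\sum_{i,j}q^{j-i/2}\Tr(f,\HH_i^j)
\qquad\text{at }t=q^{-1/2}.
\end{equation}

Put $\HH=\bigoplus_{i,j}\HH_i^j$ and $B=X^\circ\cap\{Q=1\}$. The sum of the
two $L_i$ is the direct image of the local system spanned by $\Delta^r$ on
the double cover $B$. The choice of extensions does not affect Lefschetz
numbers, and $f$ acts trivially on the stalks at its fixed points in $B$.
Hence $(-1)^{m-1}\Tr(f,\HH)$ is the Euler characteristic of $B^f$. The
quadric $Q=1$ in a flat of dimension $l$ has Euler characteristic
$1-(-1)^l$. By M\"obius inversion and Zaslavsky's formula, the Euler
characteristic of $B^f$ is then $(-1)^{\dim X^f-1}$ times the number of
chambers of $X_\RR$ which meet $X_\RR^f$, that is, which are stable under
$f$. Since $\det(f|X)=(-1)^{m-\dim X^f}$, this shows that $\det\otimes\HH$
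is the permutation representation of $\langle A,\varphi\rangle$ on the
chambers.

As $A$ is transitive on the chambers, $(\det\otimes\HH)^A$ is a line on
which $\varphi$ acts trivially. It lies in a single $\det\otimes\HH_i^j$,
and the pair $(i,j)$ depends neither on $\varphi$ nor on $q$. Now
\eqref{Hsum} and \eqref{hodge} give
$\cH(r)=q^{j-(i+m)/2}\vol V_{\rho_0,>r}$. The value of $\nu'(0)$ comes from
Lemma \ref{zero}.
\end{proof}

\begin{prop}\label{first}
If $G$ is essential and $2Nr\in\ZZ$, the coefficient of $t^{2Nr-n}$ in the
expansion of $\cH(r^-)$ at $t=0$ has linear term $\beta(r)$.
\end{prop}

\begin{proof}
By \eqref{cone} and \eqref{Hsum}, the coefficient has linear term
$(-1)^{m-1}c$, where
$$
c=\frac1{|A|}\sum_{f\in A}\det(f|X)\sum_j(-1)^j
\chi_f\bigl(\Omega^j_{\bar Y}(\log E)(-\lceil rD\rceil)(2Nr)\bigr).
$$
These sheaves form a logarithmic de Rham complex with residues in $[0,1)$.
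It computes the eigenspace, for the eigenvalue $\zeta=e^{2\pi ir}$, of the
monodromy on the cohomology of the Milnor fibre $X\cap\{\Delta=1\}$. So $c$
is the Euler characteristic of the part of this eigenspace on which $A$ acts
by $\det$. It is the same for $\zeta$ and $\zeta^{-1}$.

We compute $c$ with the Salvetti complex, as in \cite{DPSS}. Let
$R=\CC[T,T^{-1}]$. The fibration $\Delta:X^\circ/A\to\CC^\times$ maps the
standard generator of $\pi_1(X^\circ/A)$ indexed by $o$ to a loop of degree
$\ell(s_o)$, since $\ell(s_o)$ is the number of reflections in $G_o$. So the
$\det$-part of the homology of the Milnor fibre, with $T$ acting as the
monodromy, is $H_*(X^\circ/A,R)$, where that generator acts on $R$ by
$-T^{\ell(s_o)}$. By \cite{Sa}, this is the homology of a free complex
$C_*$ with one generator $e_I$ in degree $|I/\sigma|$ for each
$\sigma$-stable $I$, and with
$$
\partial e_I=\sum_{o\in I/\sigma}\pm\frac{\Pi_I}{\Pi_{I\setminus o}}\,
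e_{I\setminus o},\qquad \Pi_I=\sum_{g\in A\cap G_I}T^{\ell(g)}.
$$
The signs are the simplicial ones. The map $e_I\mapsto\Pi_Ie_I$ embeds $C_*$
in the augmented chain complex of a simplex, which is acyclic. The cokernel
has terms $R/\Pi_I$. Therefore
$$
c=-\sum_I(-1)^{|I/\sigma|}\operatorname{ord}_{T=\zeta}\Pi_I .
$$
By \cite[Theorem 2.1]{St},
$\Pi_I=\prod_d\det(1-T^d\sigma|\gc_{I,d})\big/\det(1-T\sigma|V_\RR)$, where
$\gc_I$ is formed over $\RR$. So $\Pi_I$ vanishes at $\zeta$ to order
$a_I(r)-a_\emptyset(r)$. As $\sum_I(-1)^{|I/\sigma|}=0$, we find
$(-1)^{m-1}c=\beta(r)$.
\end{proof}

\section{Comparison of the integrals with the Hilbert series}

\subsection{M\"obius inversion}
In this subsection $G$ is essential, $\rho=(w,f)$ is a fixed twist, and
$X=V_\CC^w$. We write $\mu_\rho(P)=\mu_\rho(P,G)$ for $P\in L_\rho$. The
interval $[P,G]$ of $L_\rho$, and hence $\mu_\rho(P)$, depends on $\rho$
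only modulo $P$. We let $P_0$ be an element of $L_\rho$ acting trivially on
$X$, for instance $P_0=1$.

Let $o$ be an orbit of $\cG$ on the reflection hyperplanes. We say that $o$
\emph{sees} an eigenvalue $\xi$ of $f$ on $X$ if the eigenspace $X_\xi$ is
not contained in the hyperplanes of $o$. We write $o\subset P$ if the
reflections in these hyperplanes belong to $P$.

\begin{lem}\label{divide}
For each orbit $o$ let $u_o\in\CC[t,t^{-1}]$ satisfy $u_o(\xi)=1$ whenever
$o$ sees $\xi$. Then $\det(1-tf|X)$ divides
$\sum_{P\supset P_0}\mu_\rho(P)\prod_{o\subset P}u_o$.
\end{lem}

\begin{proof}
Write $u_o=1+(u_o-1)$ and expand. The sum becomes
$\sum_J\prod_{o\in J}(u_o-1)$, where $J$ runs over the sets of orbits which,
together with $P_0$, lie in no proper element of $L_\rho$. For such a $J$,
the hyperplanes in $J$ intersect $X$ in $0$. The group $\cG$ acts on $X_\xi$
by scalars, so all hyperplanes of one orbit have the same intersection with
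$X_\xi$. Hence at least $\dim X_\xi$ orbits in $J$ see $\xi$, and the
product vanishes at $\xi$ to order at least
$\dim X_\xi=\dim X_{\xi^{-1}}$.
\end{proof}

\begin{prop}\label{noz}
Let $\Phi$ be locally constant with compact support on $V_\rho$. Then
$$
\Gamma_F(s,\rho)\sum_{P\supset P_0}\mu_\rho(P)
\int_{V_\rho}\Phi\,|\Delta_P|^s\,dx
$$
has no pole on the circle $|t|=1$.
\end{prop}

\begin{proof}
Let $x\in V_\rho$ be regular. For an orbit $o$, choose $H\in o$ and let
$F_H$ be the fixed field of its stabilizer $\cG_H$. Then
$|\Delta_P(x)|^s=\prod_{o\subset P}t^{b_o}$, with
$b_o=2[F_H:F]\val\ell_H(x)\in\ZZ$.

Suppose that $o$ sees $\xi$. The group $\cG_H$ acts on $V/H$ and on
$V_\CC/H$ by the same character $\eta$, with values $\pm1$. Since $X_\xi$
maps onto $V_\CC/H$, the character $\eta$ is the restriction of the
unramified character $\Fr\mapsto\xi$. So $\xi^{2l}=1$, where $l$ is the
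residue degree of $F_H$ over $F$. Also $\ell_H(x)$ lies in the unramified
extension of $F_H$ defined by $\eta$, so $b_o\in2l\ZZ$. Thus $\xi^{b_o}=1$.

By Lemma \ref{divide}, $\sum_{P\supset P_0}\mu_\rho(P)|\Delta_P(x)|^s$ is
divisible by the denominator $\det(1-tf|X)$ of $\Gamma_F(s,\rho)$. Near the
unit circle we may differentiate under the integral sign, and the result
follows.
\end{proof}

\begin{prop}\label{noh}
The sum $\sum_{P\in L_\rho}\mu_\rho(P)h_P(\rho,r)$ is a Laurent polynomial
in $t$.
\end{prop}

\begin{proof}
If $P_1\in L_\rho$ is different from $G$, then for every function $g$ on
$L_\rho$,
\begin{equation}\label{weisner}
\sum_P\mu_\rho(P)\,g(P\cap P_1)=0.
\end{equation}
This is Weisner's identity. It follows by writing
$g(P)=\sum_{P'\subset P}g'(P')$.

Stratify $X$ by the open parts $Z^\circ$ of the flats $Z$ of the arrangement
which $G$ induces on $X$. Only $f$-stable flats matter. For those, the
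pointwise stabilizer $G_Z$ lies in $L_\rho$, and $G_Z\ne G$ if $Z\ne0$. The
polynomial $\Delta_P$ has no zero on $Z^\circ$ if $P\cap G_Z=1$, and
vanishes on $Z$ otherwise. The flat $0$ contributes a constant to $K$. By
additivity and \eqref{cone}, it is enough to show that for $Z\ne0$ and all
$i$,
\begin{equation}\label{goal}
\sum_{P\cap G_Z=1}\mu_\rho(P)\,
\chi_f\bigl(\Lambda\otimes\cO(-\lfloor rD_P\rfloor)(i)\bigr)=0.
\end{equation}
Here we work on the variety $\bar Y$ attached to $Z$, and $D_P$ is the
divisor of $\Delta_P$. Its multiplicity along $E_{Z'}$ is
$2N_{P\cap G_{Z'}}$.

Write the class of $\cO(-\lfloor rD_P\rfloor)$ in equivariant $K$-theory as
$\prod_\alpha(1+x_\alpha)$. Here $\alpha$ runs over the $f$-orbits of flats
$0\ne Z'\subsetneq Z$, and
$$
x_\alpha=\bigl[\cO\bigl(-\lfloor2rN_{P\cap G_{Z'}}\rfloor E_\alpha\bigr)
\bigr]-1,\qquad E_\alpha=\coprod_{Z'\in\alpha}E_{Z'}.
$$
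The class $x_\alpha$ is supported on $E_\alpha$. Expand the product. A
monomial in the $x_\alpha$ contributes zero to $\chi_f$ if some $\alpha$ has
more than one element, because $f$ then fixes no connected component of
$E_\alpha$. It is zero if two of its divisors are disjoint. The remaining
monomials correspond to chains of $f$-stable flats. Let $Z'$ be the smallest
member of such a chain, or $Z'=Z$ if the chain is empty. Both the monomial
and the condition $P\cap G_Z=1$ depend on $P$ only through $P\cap G_{Z'}$.
So \eqref{weisner} gives \eqref{goal}.
\end{proof}

\subsection{}
We can now compute the mass of a ball.

\begin{theorem}\label{rec}
For every extended arrangement, every twist $\rho_0$ and every $r\in\QQ$,
$$
\cZ(r)=\cH(r).
$$
\end{theorem}

We shall apply the theorem to parabolic subgroups, in the following form. If
the coefficients $\lambda(P,\rho)$ depend on $\rho$ only modulo $P$, then
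\begin{equation}\label{replace}
\sum_\rho\sum_{P\in L_\rho}\lambda(P,\rho)\,z_P(\rho,r)
=\sum_\rho\sum_{P\in L_\rho}\lambda(P,\rho)\,h_P(\rho,r).
\end{equation}
To see this, fix $P$ and group the twists which normalize it into classes
modulo $P$. This uses the theorem only for those $P$ which have a nonzero
coefficient.

\begin{proof}
We argue by induction on $|G|$, for all fields at once. By 2.2, the theorem
holds for $G=1$ and we may assume that $G$ is essential. By induction,
\eqref{replace} holds whenever $\lambda(G,\rho)=0$.

Taking $\lambda(P,\rho)=\mu_\rho(P)$ for $P\ne G$, we get
$$
|G|\,\bigl(\cZ(r)-\cH(r)\bigr)
=\sum_\rho\sum_{P\in L_\rho}\mu_\rho(P)\bigl(z_P(\rho,r)-h_P(\rho,r)\bigr).
$$
By Propositions \ref{noz} and \ref{noh}, $\cZ(r)-\cH(r)$ has no pole on the
unit circle.

Next apply Lemma \ref{slice} to the characteristic function of
$\{\val x=r\}$. Then $\lambda(G,\rho)=0$, and $\lambda(P,\rho)$ is a
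constant times $t^{2(N-N_P)r}$. By \eqref{replace} and \eqref{type}, the
jump $\cZ(r^-)-\cZ(r)$ is of type $2Nr-n$. So is $\cH(r^-)-\cH(r)$. Hence
there is a constant $C(r)$, which is zero unless $2Nr\in\ZZ$, such that
\begin{equation}\label{jump}
\bigl(\cZ(r^-)-\cZ(r)\bigr)-\bigl(\cH(r^-)-\cH(r)\bigr)=C(r)\,t^{2Nr-n}.
\end{equation}
Setting $t=q^{-1/2}$ and using Propositions \ref{padic} (1) and
\ref{rankone}, we obtain
\begin{equation}\label{four}
C(r)\,q^{\frac n2-Nr}
=q^{-\nu(r^-)}-q^{-\nu(r)}-q^{-\nu'(r^-)}+q^{-\nu'(r)}.
\end{equation}

We claim that $\nu=\nu'$. Both functions depend only on $(V_\RR,G,\sigma)$,
so we may pass to the split case. The expansions of $\cZ(r)$ and $\cH(r)$ at
$t=0$ involve only exponents $>2Nr-n$. So for $2Nr\in\ZZ$, the constant
$C(r)$ is the difference of the coefficients considered in Propositions
\ref{padic} (2) and \ref{first}. Thus $C(r)$ has linear term $0$ for every
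$r$. Equation \eqref{four} holds for infinitely many $q$, so it is an
identity between finite sums of powers of $q$. Its derivative at $q=1$ gives
$$
\nu(r)-\nu(r^-)=\nu'(r)-\nu'(r^-).
$$
Since $\nu(0)=\nu'(0)$, the claim follows.

Returning to the original field, we deduce from \eqref{four} that $C(r)=0$
for all $r$. By \eqref{jump}, $\cZ(r)-\cH(r)$ is independent of $r$. But
replacing $r$ by $r+1$ multiplies both $\cZ(r)$ and $\cH(r)$ by
$q^{-n}t^{2N}$. So the difference is zero.
\end{proof}

\section{Proof of the Main Theorem}

Except in 4.4, we take $\tilde G=G$ essential and $\rho_0=1$. By
\eqref{change},
\begin{equation}\label{unfold}
\int\Phi\,d\omega_s=\frac1{|G|}\sum_\rho\Gamma_F(s,\rho)
\int_{V_\rho}\Phi([x])\,|\Delta(x)|^s\,dx.
\end{equation}
Write $\Gamma_f=\Gamma_F(s,(1,f))$. Solomon's formula \cite{So} states that
$$
\frac1{|G|}\sum_{f\in G}\frac{\det(1-uf)}{\det(1-tf)}
=\prod_i\frac{1-ut^{d_i-1}}{1-t^{d_i}}.
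$$
We apply it with $u=q^{-1}t^{-1}$ and with $u=qt$, using the two lines of
\eqref{gamma} and the relation $\sum d_i=N+n$. This gives
\begin{equation}\label{solomon}
\frac1{|G|}\sum_f\Gamma_f=\prod_i\frac{1-q^{-1}t^{d_i-2}}{1-t^{d_i}},
\qquad
\frac1{|G|}\sum_f\det(f)\,\Gamma_f=t^N\prod_i\Gamma_F(d_is).
\end{equation}

\subsection{The mass formula}
For $f\in G$, let $\bar V_f=\gr_0V_{(1,f)}$ be the $k$-form of $V(\bar k)$
twisted by $f$.

\begin{prop}\label{disc}
For every function $\Phi$ on $\gc(k)$,
$$
\int_{\gc(\go)}\Phi(y\bmod\gp)\,d\omega_s(y)
=\frac{q^{-n}}{|G|}\sum_{f\in G}\Gamma_f\sum_{x\in\bar V_f}\Phi([x]).
$$
\end{prop}

\begin{proof}
Apply Lemma \ref{slice} with $r=0$. Then $\lambda(P,\rho)$ is the sum of
$\Phi([x])$ over the $x\in\gr_0V_\rho$ with stabilizer $P$. It vanishes
unless $w\in P$, since $w$ fixes $\gr_0V_\rho$. If $w\in P$, then Theorem
\ref{rec} and Lemma \ref{zero} apply to $P$ with $\sigma=1$. They show that
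the sum of the $z_P(\rho',0)$ over the class of $\rho$ modulo $P$ is
$q^{-n}\sum_{f'\in Pf}\Gamma_{f'}$. So \eqref{unfold} equals
$q^{-n}|G|^{-1}\sum_f\Gamma_f\sum_P\lambda(P,(1,f))$, as asserted.
\end{proof}

Taking $\Phi=1$ and using \eqref{solomon}, we get part (2) of the Main
Theorem.

Now let $\Phi$ be as in part (3). By Lemma \ref{slice} for large $r$,
together with \eqref{replace} and \eqref{type}, the integral
$\int\Phi\,d\omega_s$ is rational in $t$ and its poles in $\CC^\times$ are
roots of unity. On the unit circle, the poles of \eqref{unfold} can only
come from the factors $\Gamma_F(s,\rho)$. The denominator of such a factor
divides $\det(1-tf|V_\RR)$. This in turn divides $\prod(1-t^{d_i})$, the
quotient being the graded trace of $f$ on the coinvariant algebra. So the
integral lies in $\prod(1-t^{d_i})^{-1}\CC[t,t^{-1}]$. Conversely, the
numerator in part (2) has its zeros in $|t|>1$. The integral over a small
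neighbourhood of a point with $\Delta\neq0$ is a monomial times
$\Gamma_F(s,\rho_y)$, and has no zero there. These two integrals generate
the whole ideal. This proves part (3).

\subsection{Reduction of the Gaussian integral to a ball}
Put $r_0=-(1+\val b)/2$. We show that for $r<r_0$ and every $\rho$,
$$
\int_{x\in V_\rho,\ \val x=r}\psi(bQ(x))\,|\Delta(x)|^s\,dx=0.
$$
Consider one coset of $V_{\rho,>r}$ in the domain. Let $\bar x\ne0$ be its
image in $\gr_rV_\rho$ and let $P$ be the stabilizer of $\bar x$. Since
$2r_0-r>r$, translation by $v\in(V^P)_{\rho,\ge2r_0-r}$ preserves the coset
and the function $|\Delta|$ on it. As $\val bQ(v)>-1$, it multiplies
$\psi(bQ(x))$ by $\psi(2bQ(x,v))$, where $Q(x,v)$ is the bilinear form. This
character of $v$ depends only on $\bar x$. It is nontrivial, because $Q$
pairs $\gr_r(V^P)_\rho$ perfectly with $\gr_{2r_0-r}(V^P)_\rho$. So the
integral over the coset vanishes.

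Hence the limit in part (1) exists and is the integral over
$\val x\ge r_0$. Replacing $b$ by $bc^2$ multiplies both sides of part (1)
by $|c|^{-2Ns-n}$. So we may assume that $\val b$ is $-1$ or $0$.

\subsection{The case when $\val b=-1$}
Here $r_0=0$, and we can use Proposition \ref{disc}. The discriminants of
$Q$ on $\bar V_f$ and on $V(k)$ differ by a square if and only if
$\det f=1$. Therefore
$$
\sum_{x\in\bar V_f}\psi(bQ(x))=\det(f)\,q^{n/2}\,\gamma(bQ).
$$
By \eqref{solomon}, the integral is
$\gamma(bQ)\,q^{-n/2}t^N\prod\Gamma_F(d_is)$, as required.

\subsection{The case when $b$ is a unit}
Here $r_0=-\frac12$. We use a second induction, over the extended
arrangements with $\rho_0=(1,\varphi)$ unramified. For $\rho=(w,f)$ and
$P\in L_\rho$, let $\varepsilon_P(f)=\pm1$ be the sign by which $f$ acts on
the product of the real forms $\ell_H$ belonging to $P$. Put
\begin{align*}
i_P(\rho)&=\Gamma_F(s,\rho)\int_{V_{\rho,\ge-1/2}}
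\psi(bQ)\,|\Delta_P|^s\,dx,\\
j_P(\rho)&=\begin{cases}\varepsilon_P(f)\,t^{-N_P}\,\Gamma_F(s,\rho)
&\text{if }w=1,\\0&\text{otherwise.}\end{cases}
\end{align*}
We claim that
\begin{equation}\label{even}
\sum_\rho i_G(\rho)=\sum_\rho j_G(\rho).
\end{equation}
For $\varphi=1$ we have $\varepsilon_G=\det$. So, by \eqref{unfold} and
\eqref{solomon}, this claim will complete the proof of part (1).

The twist is unramified on $V^G$, so
$(V^G)_{\rho,\ge-1/2}=(V^G)_{\rho,\ge0}$. This lattice has volume $1$, and
$\psi(bQ)=1$ on it. This proves \eqref{even} for $G=1$ and reduces us to
essential $G$. Let $\Theta$ be the difference of the two sides. If $w\in P$,
then $\rho$ is unramified modulo $P$. So by induction on $|G|$,
$$
\Theta=\sum_\rho\ \sum_{P\in L_\rho,\ w\in P}
\mu_\rho(P)\bigl(i_P(\rho)-j_P(\rho)\bigr).
$$
The condition $w\in P$ means that $P\supset P_0$, where $P_0$ is the
pointwise stabilizer of $V_\CC^w$. By Proposition \ref{noz}, the part
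involving the $i_P$ has no pole on the unit circle. The same holds for the
part involving the $j_P$, by Lemma \ref{divide} with
$u_o=\varepsilon_ot^{-|o|}$. Here $\varepsilon_o$ is the sign by which
$f^{|o|}$ acts on $\ell_H$ for $H\in o$, so that $\xi^{|o|}=\varepsilon_o$
when $o$ sees $\xi$.

Next apply Lemma \ref{slice} with $r=-\frac12$ to the function $\psi(bQ)$ on
$\val x\ge-\frac12$. The coefficient $\lambda(P,\rho)$ is a constant times
$t^{N_P-N}$. By \eqref{replace} and \eqref{type}, $\sum_\rho i_G(\rho)$ is
of type $-N-n$. By \eqref{gamma}, so is $\sum_\rho j_G(\rho)$. Hence
$\Theta$ is a constant times $t^{-N-n}$.

Finally, set $t=q^{-1/2}$. The right side of \eqref{even} becomes
$\sum_{f\in G\varphi}\varepsilon_G(f)=0$. By \eqref{change}, the left side
becomes $|G|$ times the integral of $\psi(bQ(y))$ over the lattice
$\bigoplus_d(\gc_d)_{\rho_0,\ge-d/2}$. As there are no invariants of degree
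one, $Q$ is a $\varphi$-invariant linear form on $\gc_2$ which is nonzero
modulo $\gp$. It therefore maps $(\gc_2)_{\rho_0,\ge-1}$ onto $\gp^{-1}$,
and the integral is zero. Thus $\Theta=0$, and the Main Theorem is
proved.\hfill$\qed$

\subsection{Remark}
For a quasi-character $\chi$ of $F^\times$, one can replace
$|\Delta|^s\Gamma_F(s,\rho)$ by
$\chi(\Delta)\gamma(\frac12,\rho,\psi)/\gamma(0,\rho\otimes\chi,\psi)$.
Suppose that $\val b=-1$, that $\chi$ is tame, and that $\chi^{2N_P}$ is
ramified for every parabolic $P\ne1$. Then 4.2 still applies, and scaling
$(V^P)^\perp$ by units shows that the balls with stabilizer $P\neq1$
contribute zero. What remains is $q^{-n}\gamma(0,\chi,\psi)^{-n}$ times the
character sum $S_G(\phi\chi)$ of \cite{DL}, where $\phi$ is the quadratic
character of $k^\times$. So the theorem of Denef and Loeser and ours
evaluate the same integral, for generic tame $\chi$ and for unramified
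$\chi$ respectively. We expect a product formula for all $\chi$, and also
when $p$ divides $|G|$, but we have not proved this. The argument above
needs $\rho\otimes\chi$ to be real up to an unramified twist, both in
\eqref{gamma} and in Proposition \ref{rankone}.

\subsection{Remark}
Theorem \ref{rec} exchanges the exponent of a divisor with the parameter of
a torus action. An exchange of this kind occurs for the elliptic classes of
Schubert varieties \cite{RW}, and the twisted motivic Chern classes are
limits of elliptic classes \cite{KW}. These facts suggested the statement of
the theorem, but they play no part in its proof.

\end{document}
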